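\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{Wilson operators of any moment at non-exceptional momenta to all orders at large $\Nf$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We determine in closed form the $\MSbar$ Green's function of a
flavour non-singlet twist-$2$ operator inserted in a quark $2$-point function,
for every moment $n$, every Lorentz channel and general non-exceptional
Euclidean momenta. The result is complete at one loop in any linear covariant
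gauge. At each higher loop order $L$ it gives the $C_F(T_F\Nf)^{L-1}$ term,
which involves classical polylogarithms of weight at most $L+1$. Wilson,
transversity and total derivative operators are covered, as are the quark
currents. At the generalized symmetric point we record these terms at three and
four loops for the second moment. We also give a subtraction condition which,
at leading order in $1/\Nf$, removes the first infrared renormalon from the
whole conversion matrix for all $n$.

\section{Introduction.}

Moments of parton distributions, generalized parton distributions and meson
distribution amplitudes are matrix elements of local twist-$2$ operators.
Lattice gauge theory can measure them, but the measurements have to be
converted to the $\MSbar$ scheme before they can be used. The usual route is
through the Green's function of the operator with two off-shell quarks,
\cite{1}, which is accessible both on the lattice and in perturbative Quantum
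Chromodynamics (QCD). Letting momentum flow through the operator reduces the
infrared sensitivity, \cite{2}, and exposes the mixing with total derivative
operators.

At the symmetric point this Green's function is known to two loops for the
quark currents and the moments $n=2$ and $3$, \cite{2,3,4,5,6}. Bell and Gracey,
\cite{7}, following \cite{3}, allowed the ratio $\omega$ of the squared
operator momentum to the squared quark momentum to vary. They computed the
currents and the $n=2$ operator to two loops at this interpolating momentum
(IMOM) point, and Gracey later extended that work to general momenta, \cite{8}.
Three loops has been reached at $\omega=1$. The currents and $n=2,3$ were
evaluated numerically by Kniehl and Veretin, \cite{9,10}, and the quark mass
conversion analytically by Bednyakov and Pikelner, \cite{11}. See \cite{12} for
a recent review. Thus the published results for these operators at
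non-exceptional momenta stop at $n=3$ and at three loops, and at two loops if
$\omega\neq1$. Meanwhile lattice studies of generalized form factors have
reached the fourth moment, \cite{13}.

In this article we remove the restrictions on the moment, the momenta and the
loop order simultaneously for the term with the highest power of the number of
flavours $\Nf$. At one loop this term is the whole answer and at two loops it
is the whole $\Nf$ dependence. The other colour structures beyond one loop are
not determined here. The main result consists of (\ref{main}) together with
the explicit expressions of section $3$.

Several of our tools are standard. Chains of quark bubbles are summed by the
method of \cite{14,15}, whose relation to renormalons is reviewed in \cite{16}.
The large $\Nf$ anomalous dimensions, including the mixing, are known,
\cite{17,18}, so what is new is the finite part. We use the Gegenbauer
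expansion, \cite{19}, and the scalar case of our triangle integral is the known
generating function of ladder integrals, \cite{20,21}. The step which gives
access to all moments is a closed form for this triangle with a traceless
numerator of any rank.

Section $2$ defines the operators and reduces the problem to one loop
integrals, which are evaluated for any moment in section $3$. Sections $4$ and
$5$ specialize to the currents and the Wilson operators at the IMOM point and
compare with earlier work. The renormalon is treated in section $6$ and section
$7$ contains closing comments. An appendix derives the two results on triangle
integrals which are used in the text.

\section{Background.}

We work with massless quarks in $d=4-2\epsilon$ Euclidean dimensions and set the
$\MSbar$ scale to unity. The coupling is $a=g^2/(16\pi^2)$ and the gauge
parameter is $\alpha$, with $\alpha=0$ the Landau gauge. The quark enters with
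momentum $p_1$ and leaves with $p_2$, and none of $p_1$, $p_2$ and $p_2-p_1$
vanishes. Symmetrization and the removal of traces are achieved by contracting
with a complex vector $\Delta$ satisfying $\Delta^2=0$, and we put
$x_i=\Delta p_i$. The flavour non-singlet operators are
\begin{equation}
{\cal O} = \bar{\psi}\, M\,
f\big(-i\Delta\overrightarrow{D},\, i\Delta\overleftarrow{D}\big)\,\psi ~,
\end{equation}
and the amputated Green's function $\Lambda$ has the tree value $Mf(x_1,x_2)$.
For the currents $f=1$ and $M=1$, $\gamma_\mu$ or $\sigma_{\mu\nu}$. For the
$n$th moment $f$ is any homogeneous polynomial of degree $n-1$, and each factor
of $x_2-x_1$ is a total derivative. Then $M=\s{\Delta}$ gives the Wilson
operators and $M=\s{\Delta}\s{\Delta}'$ with $\Delta\Delta'=0$ gives
transversity. In both cases $\s{\Delta}M=M\s{\Delta}=0$. We write
\begin{equation}
\gamma_\rho M\gamma_\rho=\eta M ~,\qquad
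\phi(\kappa)=f(x_1-\kappa,x_2-\kappa)=\sum_{m=0}^{n-1}\phi_m\kappa^m ~,
\end{equation}
where $\eta=d$, $2-d$ or $d-4$ when $M$ contains zero, one or two
$\gamma$-matrices.

A non-singlet operator has to lie on the open quark line. So an $L$ loop graph
has at most $L-1$ closed quark loops, and the graphs which attain this number
are the one loop graphs with $L-1$ bubbles in the gluon propagator. Each bubble
multiplies the transverse part of that propagator by
$a_0\beta_0\Pi(\epsilon)(k^2)^{-\epsilon}/\epsilon$, where
\begin{equation}
\beta_0=-\frac{4}{3}T_F\Nf ~,\qquad
\Pi(\epsilon)=6e^{\gamma_E\epsilon}\,
\frac{\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}
=1+\frac{5}{3}\epsilon+O(\epsilon^2) ~.
\end{equation}
The bare coupling at this order is $a_0=a/(1+\beta_0a/\epsilon)$. Since the
bubble is transverse, $\alpha$ appears only at one loop.

With the total derivatives factored off, the operator is a polynomial in a
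single covariant derivative. Its one gluon vertex is therefore a divided
difference of $\phi$, while its two gluon vertex closes into a scaleless
integral. With $s_i=(\s{p}_i-\s{k})^{-1}$ and $\kappa=\Delta k$, the three
remaining graphs give
\begin{equation}
I(\epsilon,u)=\int\frac{d^dk}{\pi^{d/2}}\,
\frac{\delta_{\mu\nu}-k_\mu k_\nu/k^2}{(k^2)^{1+u-\epsilon}}
\left[\phi(\kappa)\gamma_\mu s_2Ms_1\gamma_\nu
+\frac{\phi(\kappa)-\phi_0}{\kappa}
\left(\Delta_\mu Ms_1\gamma_\nu+\gamma_\mu s_2M\Delta_\nu\right)\right] ,
\label{Idef}
\end{equation}
where $u=L\epsilon$ at $L$ loops. We show in section $3$ that
\begin{equation}
F(\epsilon,u)=u\,e^{\gamma_E\epsilon}\,\Pi(\epsilon)^{u/\epsilon-1}I(\epsilon,u)
=\sum_{i,j\geq0}F_{ij}\,\epsilon^iu^j
\label{Fdef}
\end{equation}
is analytic at the origin. In terms of it the sum of the Landau gauge chains is
\begin{equation}
\frac{C_F}{\beta_0}\sum_{L\geq1}\frac{F(\epsilon,L\epsilon)}{L}
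\left(\frac{\beta_0a}{\epsilon+\beta_0a}\right)^L .
\end{equation}

At this order in $\Nf$ the field and operator counterterms multiply only tree
terms and remove pure poles. So we need the coefficient of $\epsilon^0$, which
is extracted as in \cite{14,15}. The terms of (\ref{Fdef}) with $j=0$ sum to
$F(\epsilon,0)\ln(1+\beta_0a/\epsilon)$. For $j\geq1$ the sum
$\sum_LL^{j-1}[\beta_0a/(\epsilon+\beta_0a)]^L$ is a polynomial of degree $j$
in $\beta_0a/\epsilon$ with leading coefficient $(j-1)!$. It is multiplied by
$F_{ij}\epsilon^{i+j}$, so that only $i=0$ survives. Hence
\begin{equation}
\Lambda=Mf+\alpha C_Fa\,\Lambda_\alpha
+C_F\sum_{L\geq1}\beta_0^{L-1}a^L
\left[\frac{(-1)^{L-1}}{L}F_{L0}+(L-1)!\,F_{0L}\right]+\ldots
\label{main}
\end{equation}
where $\Lambda_\alpha$ is the one loop gauge term. The omitted terms are of
order $a^L\Nf^k$ with $0\leq k\leq L-2$. It remains to find $F(\epsilon,0)$,
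$F(0,u)$ and $\Lambda_\alpha$.

\section{General moment.}

Using $\s{k}s_2=\s{p}_2s_2-1$ and $s_1\s{k}=s_1\s{p}_1-1$, the contraction of
the square bracket of (\ref{Idef}) with $k_\mu k_\nu$ is
\begin{equation}
\phi(\kappa)\,\s{p}_2s_2Ms_1\s{p}_1
-\phi_0\left(\s{p}_2s_2M+Ms_1\s{p}_1\right)+\left(2\phi_0-\phi(\kappa)\right)M ~,
\end{equation}
and the last term is scaleless. The two-point integrals are, up to multiples of
$\s{\Delta}$ which drop out,
\begin{equation}
\int\frac{d^dk}{\pi^{d/2}}\frac{\kappa^ms_i}{(k^2)^{1+v-\epsilon}}
=b_m(v)\frac{x_i^m\s{p}_i}{(p_i^2)^v} ~,\qquad
b_m(v)=\frac{\Gamma(v)\Gamma(m+1-v)\Gamma(2-\epsilon)}
{\Gamma(1+v-\epsilon)\Gamma(m+3-v-\epsilon)} ~.
\end{equation}
Since $M\s{p}_1\s{\Delta}=2x_1M$ and $\s{\Delta}\s{p}_2M=2x_2M$ whenever the
operator has derivatives, we obtain
\begin{align}
I&=\gamma_\mu T(u)\gamma_\mu-\s{p}_2T(u+1)\s{p}_1+B(u)M ~, \label{ITB}\\
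B(u)&=\sum_{i=1}^2(p_i^2)^{-u}
\Big[\phi_0b_0(u+1)+2\sum_{m\geq1}\phi_mx_i^mb_{m-1}(u)\Big] ~. \label{Bdef}
\end{align}
The only three-point integral is
\begin{align}
T(v)&=\int\frac{d^dk}{\pi^{d/2}}\frac{\phi(\kappa)\,s_2Ms_1}{(k^2)^{1+v-\epsilon}}
\nonumber\\
&=\frac{\Gamma(1+v)}{\Gamma(1+v-\epsilon)}\int dy_1dy_2\,
\frac{y_0^{v-\epsilon}\phi(\Delta K)}{U^{1+v}}
\left[(\s{p}_2-\s{K})M(\s{p}_1-\s{K})+\frac{\eta U}{2v}M\right] .
\label{feyn}
\end{align}
Here the Feynman parameters satisfy $y_0+y_1+y_2=1$, and
\begin{equation}
K=y_1p_1+y_2p_2 ~,\qquad
U=y_0y_1p_1^2+y_0y_2p_2^2+y_1y_2(p_2-p_1)^2 ~.
\end{equation}
No derivatives of $\phi$ occur in (\ref{feyn}). After the shift $k\to k+K$, a
loop momentum taken from $\phi$ produces $\Delta^2$, $\s{\Delta}M$ or
$M\s{\Delta}$ on symmetric integration, and each of these vanishes.

For non-exceptional momenta $U$ vanishes only at the corners of the integration
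region. The integral converges at $y_1=1$ and $y_2=1$ for
$\mathrm{Re}\,\epsilon<1$, on the edge $y_0=0$ for
$\mathrm{Re}(v-\epsilon)>-1$, and at $y_0=1$ for $\mathrm{Re}\,v<1$. Near
$u=\epsilon=0$ the only singularity of $T(u)$ is therefore the explicit $1/u$.
Expanding about $y_0=1$ shows that the only singularity of $T(u+1)$ is
\begin{equation}
T(u+1)\sim-\frac{\phi_0\,\s{p}_2M\s{p}_1}{u\,\Gamma(2-\epsilon)p_1^2p_2^2} ~.
\end{equation}
As $B$ also has a simple pole at $u=0$, the function (\ref{Fdef}) is analytic
as claimed. Adding the residues gives
\begin{align}
F(\epsilon,0)=\frac{\Gamma(4-2\epsilon)\,M}
{6\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma^2(2-\epsilon)}
\Bigg[&\sum_{m\geq0}\frac{\eta^2m!\,\phi_m}{2(1-\epsilon)_{m+2}}
\sum_{i=0}^mx_1^ix_2^{m-i} \nonumber\\
&+\sum_{m\geq1}\frac{2(m-1)!\,\phi_m}{(2-\epsilon)_m}(x_1^m+x_2^m)
-\frac{\phi_0}{1-\epsilon}\Bigg] ,
\label{Feps}
\end{align}
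where $(x)_m=\Gamma(x+m)/\Gamma(x)$.

For the rest of the article $\epsilon=0$. Then $F(0,u)=ue^{5u/3}I$, with $I$
given by (\ref{ITB}) and
\begin{equation}
B(u)=\sum_{i=1}^2\frac{(p_i^2)^{-u}}{u}
\left[\sum_{m\geq1}\frac{2\phi_mx_i^m}{(m-u)(m+1-u)}-\frac{\phi_0}{1-u^2}\right] .
\label{B4}
\end{equation}
The gauge term is the $L=1$ bracket of (\ref{main}) for the $k_\mu k_\nu$ part
of (\ref{Idef}) with its sign reversed. That part supplies the last term of
(\ref{Feps}), and so
\begin{equation}
\Lambda_\alpha=\phi_0M+\Big[\s{p}_2T(u+1)\s{p}_1
+\frac{\phi_0M}{u}\sum_{i=1}^2(p_i^2)^{-u}\Big]_{u^0} ~,
\end{equation}
where the subscript selects the coefficient of $u^0$.

All the Lorentz channels of $T$ follow from one family of integrals,
\begin{equation}
J_m(v)=\int\frac{d^4k}{\pi^2}
\frac{(\Delta k)^m}{(k^2)^{1+v}(k-p_1)^2(k-p_2)^2} ~,
\label{Jdef}
\end{equation}
each of which is a homogeneous polynomial of degree $m$ in $x_1$ and $x_2$. To
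see this, relax the condition $\Delta^2=0$ temporarily, so that the integral
becomes $J_m+\Delta^2J'_m+O((\Delta^2)^2)$. Differentiating with respect to
$\Delta_\mu$ inserts $k_\mu$ in the numerator. On functions of $x_i$ this
derivative acts as
$\nabla_\mu=p_{1\mu}\partial/\partial x_1+p_{2\mu}\partial/\partial x_2$, and
terms proportional to $\Delta_\mu$ are annihilated by $M$. So $J'$ contributes
only through the term $2\delta_{\mu\nu}J'_{m+2}$ in the second derivative. It
is fixed by the Laplacian in $\Delta$, which gives
$\nabla^2J_{m+2}(v)+4(m+2)J'_{m+2}(v)=(m+1)(m+2)J_m(v-1)$. Therefore
\begin{align}
T(v)=\sum_{m\geq0}\phi_m\Bigg[&\s{p}_2M\s{p}_1J_m(v)
-\frac{\s{\nabla}M\s{p}_1+\s{p}_2M\s{\nabla}}{m+1}J_{m+1}(v)
+\frac{\s{\nabla}M\s{\nabla}J_{m+2}(v)}{(m+1)(m+2)} \nonumber\\
&+\frac{\eta M}{2(m+2)}
\left(J_m(v-1)-\frac{\nabla^2J_{m+2}(v)}{(m+1)(m+2)}\right)\Bigg] .
\label{TJ}
\end{align}

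Finally we need $J_m$ itself. It is symmetric in the two momenta, so take
$\rho=|p_1|/|p_2|\leq1$. Let $\theta\in(0,\pi)$ be the angle between them,
$c=\cos\theta$ and $\hat{x}_i=x_i/|p_i|$. Collinear momenta follow by
continuity. Define the polynomial
\begin{equation}
R_m(c_1,c_2)=\sum_{k=0}^{[m/2]}
\frac{m!\,\lambda_1^{m-2k}\lambda_2^k}{4^k(k!)^2(m-2k)!} ~,
\label{Rdef}
\end{equation}
where
\begin{equation}
\lambda_1=\frac{(c_1-cc_2)\hat{x}_1+(c_2-cc_1)\hat{x}_2}{1-c^2} ~,\quad
\lambda_2=\left[\frac{c_1^2+c_2^2-2cc_1c_2}{1-c^2}-1\right]
\frac{\hat{x}_1^2+\hat{x}_2^2-2c\hat{x}_1\hat{x}_2}{1-c^2} ~.
\end{equation}
It has degree $m$ and parity $(-1)^m$ in $(c_1,c_2)$. Setting
$c_i=\frac12(t_i+1/t_i)$ thus defines coefficients by
$R_m=\sum_{i,l=0}^mR^m_{il}\,t_1^{i-l}t_2^{i+l-m}$. We prove in Appendix A that
\begin{align}
J_m(v)=\sum_{i,l=0}^m\frac{R^m_{il}}{|p_1||p_2|}
\sum_{j>m-i}\frac{\sin j\theta}{j\sin\theta}
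\Bigg[&|p_1|^{m-2v}\rho^{i+j+l-m}\left(\frac{1}{i+j-v}-\frac{1}{l-v}\right)
\nonumber\\
&+|p_2|^{m-2v}\rho^{i+j-l}\left(\frac{1}{i+j-m+v}+\frac{1}{l-v}\right)\Bigg] .
\label{Jsum}
\end{align}
The poles at $v=l$ cancel between the two lines.

This completes the determination of (\ref{main}). The $L$ loop term requires
(\ref{Jsum}) at $v=u$ and $u\pm1$ through order $u^{L-1}$. At that order the
summand is $\mathrm{Im}\,z^j$, with $z=\rho e^{i\theta}$, times a rational
function of $j$ whose poles lie at integers and have order at most $L+1$. By
partial fractions the sum is a finite combination of $\mathrm{Li}_k(z)$ and
$\mathrm{Li}_k(\bar{z})$ with $k\leq L+1$ and rational terms. Apart from these,
only powers of $\ln p_i^2$ and the zeta values generated by (\ref{Feps})
appear, whatever the moment or the channel.

\section{Basic operators.}

At the IMOM point $p_1^2=p_2^2=1$ and $(p_2-p_1)^2=\omega$, so that
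$c=1-\omega/2$. To compare with \cite{6,7} we identify $p=p_1$ and $q=-p_2$,
replace $\mu^2$ by $-1$ in their basis tensors, and normalize the tree term to
$-1$. This is the identification of conventions found in \cite{9,10}. It is
convenient to use
\begin{equation}
P=\tfrac12(p_1+p_2) ~,\quad Q=\tfrac12(p_2-p_1) ~,\quad
x_+=\Delta P ~,\quad x_-=\Delta Q ~,
\end{equation}
and $y=y_1+y_2$, $\xi=y_2-y_1$. Then $K=yP+\xi Q$ and
$U=y-\frac12(1+c)y^2-\frac12(1-c)\xi^2$. Define
\begin{equation}
\langle h\rangle=\int dy_1dy_2\,\frac{(1-y)^v\,h}{U^{1+v}} ~,\qquad
H_{kl}(v)=\langle y^k\xi^l\rangle ~,\qquad
X_{kl}(v)=\frac{1}{v}\langle Uy^k\xi^l\rangle ~,
\end{equation}
which vanish for odd $l$. For even $l$ and $N=k+l$ we derive in Appendix A that
\begin{align}
(N+2-v)X_{kl}&=kX_{k-1,l}+cH_{k+1,l}-H_{kl}+\frac{1}{v(N+1-v)} ~, \label{r1}\\
(1+c)H_{k+2,l}&=2H_{k+1,l}+(l+1-2v)X_{kl}-\frac{1}{v(N+2-v)} ~, \label{r2}\\
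(1-c)H_{k,l+2}&=\frac{1}{v(N+2-v)}-(l+1)X_{kl} ~. \label{r3}
\end{align}
These generate every integral in (\ref{feyn}) from $H_{00}$ and $H_{10}$, and
for low moments they are quicker to use than (\ref{Jsum}).

Only two transcendental functions of $u$ are needed,
\begin{align}
\cS(u)&=\frac{2}{\sin\theta}\sum_{j\geq1}\frac{\sin j\theta}{j^2-u^2}
=\frac{2}{\sin\theta}\sum_{k\geq0}\Cl_{2k+2}(\theta)u^{2k} ~,\nonumber\\
\cC(u)&=2\sum_{j\geq1}\frac{j\cos j\theta}{j^2-u^2}
=-\ln\omega+2\sum_{k\geq1}\Cl_{2k+1}(\theta)u^{2k} ~,
\end{align}
where $\Cl_k$ are the Clausen functions. Indeed (\ref{Jsum}) at $m=0$ and $1$
gives $H_{00}(v)=\cS(v)$ and
$(1+c)H_{10}(v)=\cS(v)+\cS(v-1)-1/[v(1-v)]$. Shifting $j$ in
$u\cS(u)\sin\theta=\sum_{j\in\mathbb{Z}}\sin(|j|\theta)/(j-u)$ gives
$(u\pm1)\cS(u\pm1)=cu\cS(u)\pm\cC(u)-1/u$. Suppressing the argument $u$, we
introduce
\begin{equation}
\cT=(1-c)\cS ~,\qquad \cW=\frac{c\cS-\cC}{1+c} ~,\qquad
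\cZ=\frac{1+3\cW-(1-u^2)\cT}{1+c} ~.
\label{TWZ}
\end{equation}
The starting values are then
\begin{align}
H_{00}(u)&=\cS ~, & H_{00}(u+1)&=c\cS-\frac{(1+c)\cW+1/u}{1+u} ~,\nonumber\\
H_{10}(u)&=\cS-\frac{\cW}{1-u} ~, & H_{10}(u+1)&=\cS-\frac{\cW}{1+u} ~,\nonumber\\
X_{00}(u)&=\frac{1/u-(1-u)\cT-c\cW}{(1-u)(2-u)} ~, &
X_{00}(u+1)&=\frac{\cW}{1-u^2} ~.
\label{seeds}
\end{align}

For the currents we resolve $\gamma_\mu$ into components $\gamma_\parallel$ in
the plane of the momenta and $\gamma_\perp$ orthogonal to it. We write
$\Gamma_{12}=\frac12[\s{p}_1,\s{p}_2]$ and $\ell_i=p_i-K$. Since $\gamma_\perp$
and $\Gamma_{12}$ anticommute with $\s{\ell}_i$, it is enough to know that
\begin{align}
\s{\ell}_2\s{\ell}_1&=(1-y)\s{p}_2\s{p}_1-U ~, \label{ll}\\
\langle\s{\ell}_2\gamma_\parallel\s{\ell}_1\rangle
&=\langle(1-y)^2P^2+(1-\xi^2)Q^2\rangle\,\s{p}_2\gamma_\parallel\s{p}_1
=\left[\frac{1}{v(1-v)(2-v)}-X_{00}\right]\s{p}_2\gamma_\parallel\s{p}_1 ~.
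\nonumber
\end{align}
Denote (\ref{ITB}) by $I[M]$. The scalar and vector currents have
\begin{align}
I[1]&=\frac{3}{u(1-u)}-3\cT+\frac{\cW}{1+u}\Gamma_{12} ~,\qquad
I[\gamma_\perp]=\gamma_\perp\left[I_0+\frac{(2+u)\cW}{1-u^2}\Gamma_{12}\right] ,
\nonumber\\
I[\s{Q}]&=\s{Q}\,I_\psi ~,\qquad
I[\s{P}]=\s{P}\left[I_\psi-\frac{4\cT}{2-u}-\frac{4c\cW}{(1-u)(2-u)}
+\frac{2\cW}{1-u^2}\right] ,
\end{align}
where
\begin{equation}
I_0=\frac{1}{2-u}\left[u\cT+\frac{(4+u)c\cW}{1-u^2}-\frac{1}{1-u}\right] ,\qquad
I_\psi=\frac{3}{(1-u^2)(2-u)} ~.
\end{equation}
For the tensor current,
\begin{equation}
I[M]=\begin{cases}
M\left[\cT-\dfrac{1}{u(1-u)}+\dfrac{2c\cW}{1-u^2}
+\dfrac{3\cW}{1-u}\Gamma_{12}\right] &
M=\Gamma_{12} \mbox{ or } [\gamma_\perp,\gamma'_\perp] ~,\\[3mm]
M\,\dfrac{\cW-1/u}{1-u^2} & M=\gamma_\perp\gamma_\parallel ~.
\end{cases}
\end{equation}

The Ward identity requires the Green's function for $M=\s{Q}$ to be
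$\s{Q}\Sigma_\psi$, where $\s{p}\,\Sigma_\psi$ is the inverse quark propagator.
Accordingly $I_\psi$ is independent of $\omega$, and it generates
$\Sigma_\psi$. For a three loop check take $\omega=1$, where
\begin{equation}
\cS=2.343907+2.115058\,u^2+O(u^4) ~,\qquad \cC=\tfrac23\zeta_3u^2+O(u^4) ~.
\label{num}
\end{equation}
For $SU(3)$ the $\Nf^2a^3$ coefficients of the two scalar channels are then
$8.6453$ and $0.87117$. The values in \cite{9} are $8.6453(1)$ and
$0.87117(2)$.

\section{Wilson operators.}

For $M=\s{\Delta}$ and any $f$, with $\phi$ evaluated at
$\Delta K=yx_++\xi x_-$, define
\begin{align}
Y(v)&=\langle(1-y)\phi\rangle ~, &
V_P(v)&=2\langle(x_+-\Delta K)(1-y)\phi\rangle ~,\nonumber\\
X(v)&=\frac{\langle U\phi\rangle}{v}=\frac{Y(v-1)}{v} ~, &
V_Q(v)&=-2\langle[(x_+-\Delta K)\xi+x_-]\phi\rangle ~.
\end{align}
Let $\Gamma_3$ be the antisymmetrized product of $\s{\Delta}$, $\s{p}_1$ and
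$\s{p}_2$. From (\ref{feyn}) and (\ref{ll}),
\begin{equation}
T(v)=-[cY+(1-v)X]\s{\Delta}+Y\Gamma_3+V_P\s{P}+V_Q\s{Q} ~.
\end{equation}
Contraction between two $\gamma_\mu$ multiplies $\Gamma_3$ by $2$ and the other
three structures by $-2$. Multiplication by $\s{p}_2$ on the left and $\s{p}_1$
on the right fixes $\s{P}$, reverses $\s{Q}$, and sends
\begin{align}
\s{\Delta}&\to-c\s{\Delta}+\Gamma_3+2x_+\s{P}-2x_-\s{Q} ~,\nonumber\\
\Gamma_3&\to(1-c^2)\s{\Delta}+c\Gamma_3-2(1-c)x_+\s{P}-2(1+c)x_-\s{Q} ~.
\end{align}
So for every moment $I=I_\Delta\s{\Delta}+I_\Gamma\Gamma_3+I_P\s{P}+I_Q\s{Q}$,
with
\begin{align}
I_\Delta&=\frac{(2+3u)c}{1+u}Y(u)+2(1-u)X(u)-Y(u+1)+B(u) ~,\nonumber\\
I_\Gamma&=\frac{2+u}{1+u}Y(u) ~,\nonumber\\
I_P&=-2V_P(u)-V_P(u+1)+2x_+\left[Y(u+1)-\frac{uY(u)}{1+u}\right] ,\nonumber\\
I_Q&=-2V_Q(u)+V_Q(u+1)+2x_-\left[Y(u+1)+\frac{uY(u)}{1+u}\right] .
\label{four}
\end{align}

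For the second moment the only new case is $\phi=\kappa$. The recurrences give
\begin{equation}
\frac{Y(u)}{x_+}=\frac{\cZ-(1+u)\cW}{(1-u)(2-u)} ~,\quad
\frac{Y(u+1)}{x_+}=\frac{\cZ-(1-u)\cW}{1-u^2} ~,\quad
X(u)=\frac{Y(u)+2(1-u)x_+X_{00}(u)}{3-u} ~.
\end{equation}
Eliminating $c\cZ$ with (\ref{TWZ}), we find $I_\Delta=x_+I_1$ where
\begin{align}
(1-u^2)(2-u)(3-u)I_1={}&\frac{16}{u}
+(10-u+u^2)\left[1-(1-u^2)\cT-(1+u)c\cW\right]\nonumber\\
&+(22+8u-u^2+u^3)\cW-2(5+u)\cZ ~.
\end{align}

The operator $W_2$ of \cite{7} has $f\propto x_2$. The amplitude displayed
there, $\Sigma^{W_2}_{(2)}$, is minus the coefficient of $x_2\s{\Delta}$ in
$\Lambda$ for $f=x_2$. That coefficient is $I_0-\frac12I_1$ in $I$, and the
corresponding square bracket in (\ref{Feps}) is
$-\epsilon(3-2\epsilon)/[(1-\epsilon)(2-\epsilon)]-4/(3-\epsilon)$. In the
Landau gauge (\ref{main}) now gives
$\Sigma^{W_2}_{(2)}=-1+C_F\sum_L(T_F\Nf)^{L-1}\Sigma_La^L+\ldots$, with
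\begin{align}
\Sigma_1&=\frac{79}{18}+\frac{5}{3w}-\frac{1}{12}E_0(\ln\omega,\Phi_2) ~,\qquad
\Sigma_2=-\frac{2261}{162}-\frac{6}{w}+\frac{1}{9}E_1(\ln\omega,\Phi_2) ~,
\nonumber\\
\Sigma_3&=\frac{104098}{2187}+\frac{128}{81}\zeta_3+\frac{6920}{243w}
-\frac{8}{27}\left[E_2(\ln\omega,\Phi_2)+E_0(-2\Cl_3,\Phi_4)\right] ,
\label{W2}\\
\Sigma_4&=-\frac{1617931}{6561}-\frac{80}{243}\zeta_3+\frac{64}{27}\zeta_4
-\frac{335440}{2187w}
+\frac{32}{27}\left[E_3(\ln\omega,\Phi_2)+E_1(-2\Cl_3,\Phi_4)\right] .\nonumber
\end{align}
Here $w=\omega-4$, $\Cl_3=\Cl_3(\theta)$,
$\Phi_k=2\omega\Cl_k(\theta)/\sin\theta$ and
\begin{align}
E_0(\ell,\Phi)&=\left[34+\frac{112}{w}+\frac{120}{w^2}\right]\ell
-\left[12-\frac{27}{2\omega}+\frac{51}{2w}+\frac{30}{w^2}\right]\Phi ~,\nonumber\\
E_1(\ell,\Phi)&=\left[92+\frac{310}{w}+\frac{324}{w^2}\right]\ell
-\left[31-\frac{139}{4\omega}+\frac{283}{4w}+\frac{81}{w^2}\right]\Phi ~,\\
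E_2(\ell,\Phi)&=\left[\frac{1457}{9}+\frac{4961}{9w}+\frac{1730}{3w^2}\right]\ell
-\left[\frac{176}{3}-\frac{481}{8\omega}+\frac{3259}{24w}
+\frac{865}{6w^2}\right]\Phi ~,\nonumber\\
E_3(\ell,\Phi)&=\left[\frac{17566}{81}+\frac{120923}{162w}
+\frac{20965}{27w^2}\right]\ell
-\left[\frac{4637}{54}-\frac{11345}{144\omega}+\frac{85291}{432w}
+\frac{20965}{108w^2}\right]\Phi ~.\nonumber
\end{align}
The function $\Phi_2$ is $\Phi_{(1)\,\omega,\omega}$ of \cite{7}, and $\Sigma_1$
and $\Sigma_2$ agree term by term with that article. The functions $\Sigma_3$
and $\Sigma_4$ are new. For $SU(3)$ at $\omega=1$ they contribute
$5.62624\Nf^2a^3-11.2590\Nf^3a^4$. The numerical value of the first coefficient
from \cite{10,12} is $5.62622(2)$.

The poles of (\ref{W2}) at $\omega=4$ are spurious. With $y_1=yt$ we have
$U=y[1-y+\omega yt(1-t)]$. On any compact set of $\omega$ which avoids
$(-\infty,0]$, $|U|$ is bounded below by a positive multiple of its value at
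$\omega=1$. Hence all the amplitudes (\ref{four}) are analytic in that cut
plane, for every $n$ and $L$. For these terms the collinear singularity noted
in \cite{7} affects only the projection matrices.

For higher moments we take the basis $f=x_+^jx_-^{n-1-j}$ and write
\begin{equation}
\Lambda=\sum_k\left[A_{jk}\s{\Delta}+G_{jk}\Gamma_3\right]x_+^kx_-^{n-1-k}
+\mbox{terms in $\s{P}$ and $\s{Q}$} ~,
\end{equation}
where $k=j,j-2,\ldots$. The matrices do not depend on $n$, and their
off-diagonal entries describe the mixing with total derivatives. The entries
which first appear at the fourth moment are those with $j=3$. At $\omega=1$ in
the Landau gauge, (\ref{r1})--(\ref{r3}) and (\ref{four}) give the complete one
loop results
\begin{align}
A_{33}&=1+\left[\frac{91}{81}\Phi_2-\frac{21914}{2025}\right]C_Fa+O(a^2) ~,
\nonumber\\
A_{31}&=\left[\frac{16}{9}\Phi_2-\frac{611}{225}\right]C_Fa+O(a^2) ~.
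\end{align}

Table $1$ lists the values which follow from (\ref{num}) through three loops.
Its last column uses the $n=3$ form factors of \cite{10,12}, in terms of which
\begin{align}
A_{11}&=3\left(F_3^{LL}-F_1^{LL}\right) ,\nonumber\\
A_{22},\,A_{20}&=\tfrac32\left(F_1^{LL}+F_3^{LL}-2F_1^{LR}\right)
\mp3\left(F_2^{LL}-F_2^{LR}\right) .
\label{dict}
\end{align}
For $G_{jk}$ the subscripts $1,2,3$ become $12,13,14$. Agreement holds to all
the digits shown.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||r|r|r||r|}
\hline
 & $L=1$ & $L=2$ & $L=3$ & $L=3$, \cite{10,12} \\
\hline
$A_{11}$ & $-5.1248$ & $9.8125$ & $-13.6229$ & $-13.6229$ \\
$A_{22}$ & $-8.2452$ & $17.4675$ & $-27.4715$ & $-27.4715$ \\
$A_{20}$ & $1.1575$ & $-2.3194$ & $2.4539$ & $2.4539$ \\
$G_{22}$ & $0.8304$ & $-1.6607$ & $4.1498$ & $4.1498$ \\
$G_{20}$ & $0.2038$ & $-0.1761$ & $0.2527$ & $0.2527$ \\
$A_{33}$ & $-10.9179$ & $23.9170$ & $-39.8472$ & \\
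$A_{31}$ & $1.9352$ & $-3.8716$ & $4.8937$ & \\
\hline
\end{tabular}
\end{center}
\begin{center}
{Table 1. Landau gauge coefficient of $\Nf^{L-1}a^L$ for $SU(3)$ at $\omega=1$.}
\end{center}
\end{table}

\section{Leading renormalon.}

We stay in the Landau gauge at the IMOM point. The coefficients $F_{L0}$ in
(\ref{main}) grow at most geometrically. The remaining terms have the Borel
transform $[F(0,u)-F(0,0)]/u$, whose singularities are simple poles at non-zero
integers by (\ref{B4}) and (\ref{Jsum}). The first infrared renormalon is at
$u=1$. A term $r/(1-u)$ in $I$ contributes
$re^{5/3}C_F(L-1)!\,\beta_0^{L-1}a^L$ to the series, and corresponds to a power
correction of dimension two, \cite{16}. In the Landau gauge such corrections
are associated with the $A_\mu^2$ condensate, \cite{22}.

The residue can be found for all moments at once. In the variables $y$ and $t$,
\begin{equation}
Y(v)=\int_0^1dt\int_0^1dy\,y^{-v}
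\left[1+\frac{\omega yt(1-t)}{1-y}\right]^{-1-v}
\phi\big(y[tx_1+(1-t)x_2]\big) ~.
\end{equation}
Expanding about $y=0$ gives, up to terms analytic for $-1<\mathrm{Re}\,v<3$,
\begin{equation}
Y(v)=\frac{\phi_0}{1-v}+\frac{x_+\phi_1-\frac16(1+v)\omega\phi_0}{2-v} ~.
\end{equation}
At $u=1$ the function $X(u)$ is regular and
$B(u)\sim(4x_+\phi_1-\phi_0)/(1-u)$. For $f=x_+^jx_-^{n-1-j}$ we have
$\phi_0=f$ and $x_+\phi_1=-jf$. Then (\ref{four}) implies
\begin{equation}
I_\Delta\sim\frac{3(c-2j)f}{2(1-u)} ~,\qquad
I_\Gamma\sim\frac{3f}{2(1-u)} ~,\qquad
I_\psi\sim\frac{3}{2(1-u)} ~.
\label{res}
\end{equation}
So in this basis the pole is absent from all the off-diagonal entries of $A$
and $G$.

Suppose that the tree channels are subtracted and the quark field is
renormalized in the RI${}^\prime$ scheme, as for $W_2$ in \cite{6}. The
conversion matrix is then $C_{jk}=A_{jk}/\Sigma_\psi$. By (\ref{res}) its
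diagonal entries have $r=-\frac34(\omega+4j)$, so no positive value of $\omega$
removes the renormalon. Consider instead
\begin{equation}
\hat{C}_{jk}=\frac{A_{jk}+\left(2k+\frac12\omega\right)G_{jk}}{\Sigma_\psi} ~.
\label{scheme}
\end{equation}
This defines a momentum subtraction scheme for $0<\omega<4$, because $G$
vanishes at tree level and the weight depends only on the tensor structure
which is projected out. Its residue is proportional to
$(c-2j)-1+(2j+\frac12\omega)=0$. Hence at leading order in $1/\Nf$ no entry of
$\hat{C}$ has a pole at $u=1$, for any $n$. The first power ambiguity then has
dimension at least four. The sign alternating ultraviolet renormalon at $u=-1$
is not addressed by this choice.

The effect in the full theory can be seen by inserting the complete three loop
results of \cite{10,12} in (\ref{dict}). For $SU(3)$ with $\Nf=3$ we have
$\Sigma_\psi=1+18.464a^2+808.8a^3$, \cite{23}. At $\omega=1$, up to $O(a^4)$,
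\begin{align}
C_{11}&=1-5.125a-69.92a^2-1993a^3 ~, &
\hat{C}_{11}&=1-2.138a-30.57a^2-1135a^3 ~,\nonumber\\
C_{22}&=1-8.245a-97.04a^2-2749a^3 ~, &
\hat{C}_{22}&=1-4.509a-54.46a^2-1919a^3 ~,\nonumber\\
C_{20}&=1.158a+11.24a^2+264a^3 ~, &
\hat{C}_{20}&=1.259a+13.63a^2+329a^3 ~.
\end{align}
Each of these diagonal corrections falls by between $30\%$ and $60\%$. The much
smaller off-diagonal entry, which had no pole to remove, increases by up to
$25\%$.

\section{Discussion.}

We have found the leading $\Nf$ part of the non-exceptional Green's function to
all orders, for all moments and channels, and with it the complete one loop
matching for any moment. It reproduces the $\omega$ dependence of \cite{7} at
two loops and, in each amplitude compared, the numerical results of
\cite{9,10} at three loops. The pole structure also bears on the suggestion in
\cite{7} that $\omega$ be tuned to reduce errors. For the Wilson operators with
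tree channel subtraction this tuning cannot remove the leading renormalon, but
the modified projection (\ref{scheme}) does so for every $0<\omega<4$.

Two limitations remain. The cancellation is established only at leading order
in $1/\Nf$, and the three loop comparison does not prove that it persists
beyond that. Also, at physical $\Nf$ the terms computed here are not a
substitute for the full colour structure. The remaining two loop terms for
$n\geq4$ and three loop terms for $\omega\neq1$ still require a diagrammatic
computation, for which (\ref{main}) supplies one colour structure exactly.

\appendix

\section{Triangle integrals.}

We first prove (\ref{Jsum}). The integral (\ref{Jdef}) converges absolutely for
$|\mathrm{Re}\,v-m/2|<1$. We evaluate it there and continue in $v$. Let
$\tau=k^2$, let hats denote unit vectors, and put
$t_i=\min(|k|/|p_i|,|p_i|/|k|)$, $c_i=\frac12(t_i+1/t_i)$ and
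$\nu_i=\hat{k}\hat{p}_i$. Then $(k-p_i)^2=2|k||p_i|(c_i-\nu_i)$ and
\begin{equation}
J_m=\frac{1}{|p_1||p_2|}\int_0^\infty\frac{d\tau}{\tau}\,
\tau^{m/2-v}\,\Omega_m(t_1,t_2) ~,\qquad
\Omega_m=\mathrm{Av}\,\frac{(\Delta\hat{k})^m}{4(c_1-\nu_1)(c_2-\nu_2)} ~,
\label{rad}
\end{equation}
where $\mathrm{Av}$ is the average over the unit $3$-sphere. We regard $t_1$
and $t_2$ as independent variables in $(0,1)$ and use, \cite{19},
\begin{equation}
\frac{1}{2(c_i-\nu_i)}=\sum_{l\geq0}t_i^{l+1}C_l^1(\nu_i) ~,\qquad
\mathrm{Av}\,C_l^1(\nu_1)C_{l'}^1(\nu_2)
=\delta_{ll'}\frac{\sin(l+1)\theta}{(l+1)\sin\theta} ~.
\label{geg}
\end{equation}
In particular
$\Omega_0=\sum_{j\geq1}(t_1t_2)^j\sin(j\theta)/(j\sin\theta)$. By the degree of
a Laurent monomial in $t_1$ and $t_2$ we mean the sum of its exponents. Two
observations determine $\Omega_m$.

First, as $\Delta^2=0$, the function $(\Delta\hat{k})^m$ is a spherical
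harmonic of degree $m$. It is orthogonal to $C_l^1(\nu_1)C_{l'}^1(\nu_2)$
whenever $l+l'<m$. So every term of $\Omega_m$ has degree at least $m+2$.

Second, we may average the numerator over the circle on which $\nu_1$ and
$\nu_2$ are fixed. On it $\Delta\hat{k}_\parallel=\lambda_1$ and
$\Delta_\perp^2\hat{k}_\perp^2=\lambda_2$, with $c_i$ replaced by $\nu_i$. Odd
powers of $\Delta\hat{k}_\perp$ average to zero and the power $2k$ averages to
$\binom{2k}{k}(\lambda_2/4)^k$. The result is $R_m(\nu_1,\nu_2)$ of
(\ref{Rdef}). By polynomial division,
\begin{equation}
R_m(\nu_1,\nu_2)=R_m(c_1,c_2)+(c_1-\nu_1)q_1+(c_2-\nu_2)q_2 ~,
\end{equation}
where the $q_i$ are polynomials of total degree at most $m-1$ in $\nu_1$,
$\nu_2$, $c_1$ and $c_2$. In the contribution of $q_1$ only the denominator
$c_2-\nu_2$ is left. A monomial of degree $k$ in the $\nu_i$ picks out only
$l\leq k$ from (\ref{geg}), and its coefficient has degree at most $m-1-k$ in
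the $c_i$. So $q_1$, and likewise $q_2$, contributes a Laurent polynomial whose
terms have degree at most $m$.

It follows that $\Omega_m$ is the part of $R_m(c_1,c_2)\Omega_0$ of degree at
least $m+2$, that is
\begin{equation}
\Omega_m=\sum_{i,l=0}^mR^m_{il}\sum_{j>m-i}
\frac{\sin j\theta}{j\sin\theta}\,t_1^{i+j-l}t_2^{i+j+l-m} ~.
\end{equation}
In (\ref{rad}) each term multiplying $d\tau/\tau$ is a pure power of $\tau$ on
the intervals $(0,p_1^2)$, $(p_1^2,p_2^2)$ and $(p_2^2,\infty)$. The exponents
are $i+j-v$, $l-v$ and $m-i-j-v$ respectively, and integrating gives
(\ref{Jsum}). The integrals of the absolute values are $O(1/j^2)$, which
justifies integrating term by term.

We now derive (\ref{r1})--(\ref{r3}), taking $0<\mathrm{Re}\,v<1$ and $l$ even.
The region is $|\xi|\leq y\leq1$ with $dy_1dy_2=\frac12dy\,d\xi$, and
$U=y(1-y)$ on $|\xi|=y$. Integrating
$\partial_\xi[y^k\xi^{l+1}(1-y)^vU^{-v}]$ gives
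\begin{equation}
v(l+1)X_{kl}+v(1-c)H_{k,l+2}=\frac{1}{N+2-v} ~,
\end{equation}
which is (\ref{r3}). Combining it with the definition
$2vX_{kl}=2H_{k+1,l}-(1+c)H_{k+2,l}-(1-c)H_{k,l+2}$ gives (\ref{r2}). Finally,
integrating $\partial_y[y^k\xi^l(1-y)^{1+v}U^{-v}]$ gives
\begin{align}
&kX_{k-1,l}-(k+1+v)X_{kl}-H_{kl}+(2+c)H_{k+1,l}-(1+c)H_{k+2,l}\nonumber\\
&\qquad=-\frac{1}{v(N+1-v)(N+2-v)} ~.
\end{align}
Eliminating $H_{k+2,l}$ with (\ref{r2}) produces (\ref{r1}).

\end{document}
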